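\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\KH}{K^{\mathrm H}}
\newcommand{\VH}{V^{\mathrm H}}
\newcommand{\Kac}{K^{\mathrm{ac}}}
\newcommand{\Vac}{V^{\mathrm{ac}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathcal A}
\newcommand{\res}[2]{\langle #1\,|\,#2\rangle}

\title{The henselization of a valued field:\\ a construction without tests\\ and an almost linear algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the henselization of a valued field without assuming that equality or divisibility can be tested. When both tests are available, we compute in any tower of Hensel zeros of total degree $D$ with $D^{1+o(1)}$ operations of the base field, and the exponent $1$ is optimal. The algorithm rests on a valued analogue of Sturm's theorem. We also prove constructively, in every characteristic, the fixed-field theorem that Kuhlmann and Lombardi left without a constructive proof.

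\medskip
Le hensélisé d'un corps valué est construit sans test d'égalité ni de divisibilité. En présence de ces tests, on calcule dans toute tour de zéros à la Hensel de degré total $D$ en $D^{1+o(1)}$ opérations. On démontre aussi constructivement la description du hensélisé comme corps fixe.
\end{abstract}

\noindent AMS classification: 12J10, 13J15, 12Y05, 68W30, 03F65

\medskip\noindent Keywords: Valued field, Henselization, Constructive mathematics, Sturm sequence, Algebraic complexity.

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The henselization of a valued field, like the real closure of an ordered field, has no automorphisms over its base, so one expects to build it without making choices. Kuhlmann and Lombardi \cite{KL} did this for fields in which equality and divisibility can be tested. They also computed, for each element $\xi$ of the henselization, an \emph{immediate description}: an $x$ in the base field with $\xi=x(1+\mu)$ and $v(\mu)>0$. Their method uses Newton polygons of characteristic polynomials. It was developed in \cite{KLP,Per}, and compared in \cite{ALN} with the henselization of residually discrete local rings \cite{ALP}, still assuming both tests. We strengthen their theorem in three ways.

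\smallskip
First, the computations can be done in almost linear time. In a tower of Hensel zeros of total degree $D$, a zero test or an immediate description costs
\[
D\cdot 2^{O(\sqrt{\log D\,\log\log D})}
\]
operations of the base field (Theorem~\ref{th:fast}). The algorithm is deterministic and works in any characteristic and any rank, and $D/2$ operations are sometimes necessary. We know of no earlier bound $D^{1+o(1)}$, even for one Hensel zero. Such a bound is not known to us for the characteristic polynomials used in \cite{KL,KLP}; see \cite{NSSV} for recent work on that problem. We avoid them in large degree by reading the immediate description from a Sturm sequence.

\smallskip
Second, the existence theorem needs neither test (Theorem~\ref{th:cons}). Its proof uses only Gaussian elimination.

\smallskip
Third, the last theorem of \cite{KL} describes the henselization dynamically as a fixed field. It is stated there in characteristic zero, and its constructive proof is left open. We give such a proof in every characteristic, with a sharp degree bound (Theorem~\ref{th:fix}).

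\smallskip
Theorem~\ref{th:fast} is of interest in classical mathematics as well. In the other two theorems, what is new is the constructive content. We borrow a cocycle from Kubota \cite{Kub}, and from van der Hoeven and Lecerf \cite{HL1,HL2} the idea of merging the low-degree steps of a tower.

\section{Valued fields and their algebraic extensions}
\label{sec:val}

We work in constructive mathematics \cite{MRR}. A nontrivial commutative ring $A$ is \emph{local} if, for each $x$, one of $x$ and $1-x$ is invertible. An invertible sum then has an invertible term. The non-invertible elements form an ideal $M_A$, and $1+M_A\subseteq A^\times$. A \emph{field} is a local ring with $M_A=0$, that is, a Heyting field. It is \emph{discrete} if each element is zero or invertible.

\begin{definition}
A \emph{valued field} $(K,V)$ is a field $K$ with a local subring $V$ satisfying Krull's axiom: if $x\in K^\times$, then $x\in V$ or $1/x\in V$. It \emph{has tests} if $K$ is discrete and membership in $V$ is decidable. A \emph{morphism} $\iota:(K,V)\to(L,W)$ is a ring homomorphism with $\iota^{-1}(L^\times)=K^\times$ and $\iota^{-1}(W)=V$.
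\end{definition}

For discrete $K$, Krull's axiom already implies that $V$ is local, so the valued fields with tests are those of \cite{KL}. The field $\mathbb Q_p(X)$ with the Gauss valuation is an example that is not henselian and has no equality test. Morphisms are injective and send $M_V$ into $M_W$.

\begin{lemma}\label{lem:pivot}
Let $(K,V)$ be a valued field. Each $x\in K$ lies in $V$, or is invertible with $1/x\in V$. A finite list in $K$ that has an invertible member has an invertible member $c$ such that the whole list lies in $cV$.
\end{lemma}

\begin{proof}
If $x$ is invertible, apply Krull's axiom. If $1-x$ is invertible, then $1-x\in V$ and we are done, or $y=1/(1-x)\in V$. In the latter case $y$ or $1-y=-xy$ is a unit of $V$, so $x\in V$ or $x$ is invertible.

For the second claim, start from an invertible member $c$ and run through the list. Keep $c$ when $x/c\in V$, and replace it by $x$ when $x/c$ is invertible with $c/x\in V$.
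\end{proof}

A \emph{Hensel code} is a pair $(P,a)\in V[X]\times V$ with $P(a)\in M_V$ and $P'(a)\in V^\times$. Its \emph{Hensel zero} in an extension $(L,W)$ is an $\alpha\in a+M_W$ with $P(\alpha)=0$. There is at most one, since for $\alpha,\alpha'\in a+M_W$ the difference $P(\alpha)-P(\alpha')$ is $\alpha-\alpha'$ times a unit. A valued field is \emph{henselian} if it contains the zeros of all its Hensel codes.

\begin{definition}[\cite{KL}]
In an extension $(L,W)$ of $(K,V)$, write $\xi\sim\xi'$ when $\xi\in\xi'(1+M_W)$. An \emph{immediate description} of $\xi$ is an $x\in K$ with $\xi\sim x$.
\end{definition}

Suppose now that $(K,V)$ has tests, and let $v$ be its valuation. An \emph{operation} in $K$ is one of the four arithmetic operations, a test $x=0$, or a test $x\in V$. Costs are counted in operations, and all implied constants are absolute.

Classically, $(K,V)$ has a valued algebraic closure $(\Kac,\Vac)$, whose maximal ideal we denote by $\m$. Its constructive substitute is the theory $\T(K,V)$ of algebraically closed valued fields, together with the diagram of $(K,V)$. The valuation is not required to be nontrivial. The \emph{facts} of this theory say that a term is zero, is nonzero, or lies in $\Vac$, in $\m$ or in $(\Vac)^\times$.

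A \emph{dynamical evaluation} is a finite tree obtained by applying the axioms as rules. A rule adds facts, opens several branches, or introduces a new variable. The variable stands for the inverse of a nonzero term or for a zero of a monic polynomial. A statement is \emph{derived} at a node if the tree can be continued from that node so that every branch reaches the statement or collapses to $1=0$. We use the following constructive result.

\begin{theorem}[{\cite[Theorems 1.1 and 4.3]{CLR}}]\label{th:clr}
If $(K,V)$ has tests, then $\T(K,V)$ is consistent. A classical first-order proof in this theory that a fact follows from given facts can be transformed into a dynamical derivation.
\end{theorem}

\section{Fast computations in the henselization}
\label{sec:calc}

In this section $(K,V)$ has tests, and we reason inside $(\Kac,\Vac)$. The constructive justification for doing so is given in Section~\ref{sec:cons}.

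For a nonzero $F=\sum f_iX^i\in\Kac[X]$, let $n(F)$ be the least index at which $v(f_i)$ is minimal, and let $c(F)=f_{n(F)}$. Modulo $\m$, the lowest term of $F/c(F)$ is $X^{n(F)}$. Hence
\[
n(FG)=n(F)+n(G),\qquad c(FG)\sim c(F)c(G),
\]
and $n$ and $c$ extend to nonzero rational functions, the latter up to $\sim$. For $X-z$, the pair $(n,c)$ is $(1,1)$ if $z\in\m$ and $(0,-z)$ otherwise. So $n(F)$ counts the zeros of $F$ in $\m$ with multiplicity. If $n(F)=0$, then $F(z)\sim F(0)$ for all $z\in\m$.

We call $P\in K[X]$ a \emph{code} if $n(P)=1$. \emph{Its zero} is its only zero in $\m$, which is the Hensel zero of $(P/c(P),0)$. Conversely, a Hensel code $(P,a)$ with zero $\alpha$ gives the code $P(a+X)$ with zero $\alpha-a$.

For nonzero rational functions $f,h$, put
\[
\{f,h\}=(-1)^{n(f)n(h)}\,\frac{c(h)^{n(f)}}{c(f)^{n(h)}},\qquad
\partial_z(f,h)=(-1)^{o(f)o(h)}\,\frac{h^{o(f)}}{f^{o(h)}}(z),
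\]
where $o$ is the order at $z$. The second expression is the tame symbol. It satisfies the Steinberg relation $\partial_z(x,1-x)=1$, as one sees by considering the sign of $o(x)$. The next lemma is the form that Weil reciprocity takes on the disc $\m$.

\begin{lemma}\label{lem:weil}
We have $\prod_{z\in\m}\partial_z(f,h)\sim\{f,h\}$.
\end{lemma}

\begin{proof}
Up to $\sim$, both sides are multiplicative in each argument and are inverted when the arguments are exchanged. If $f$ is constant, both equal $f^{-n(h)}$. It remains to treat $f=X-a$ and $h=X-b$. If $a,b\in\m$, both sides are $-1$, whether or not $a=b$. If $a\in\m$ and $b\notin\m$, they are $a-b$ and $-b$, and $a-b\sim-b$. If $a,b\notin\m$, both are $1$.
\end{proof}

For polynomials $F\ne0$ and $G$ with no common zero in $\m$, let $\res FG$ be the product of the $G(z)$ over the zeros $z\in\m$ of $F$, with multiplicity. This is a resultant restricted to a disc; compare \cite{MB}. For $G\neq0$, Lemma~\ref{lem:weil} gives
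\begin{equation}\label{eq:rec}
\res FG\sim\{F,G\}\,\res GF .
\end{equation}

\begin{proposition}[Sturm's theorem for a Hensel zero]\label{prop:sturm}
Let $P$ be a code with zero $\alpha$, and let $Q\in K[X]$ be nonzero with $\deg Q<\deg P$. Form the signed remainder sequence
\[
R_0=P,\quad R_1=Q,\quad R_{i-1}=S_iR_i-R_{i+1},\quad R_\ell\neq0=R_{\ell+1}.
\]
Then $Q(\alpha)=0$ if and only if $n(R_\ell)>0$. If $n(R_\ell)=0$, then
\[
Q(\alpha)\sim\prod_{i=1}^{\ell}\{-R_{i-1},R_i\}.
\]
\end{proposition}

\begin{proof}
The polynomial $R_\ell$ is a gcd of $P$ and $Q$, and its only possible zero in $\m$ is $\alpha$. This proves the first claim. Suppose $n(R_\ell)=0$. Consecutive remainders then have no common zero in $\m$, and $R_{i-1}=-R_{i+1}$ at the zeros of $R_i$. By \eqref{eq:rec},
\[
\res{R_{i-1}}{R_i}\sim\{R_{i-1},R_i\}\,(-1)^{n(R_i)}\res{R_i}{R_{i+1}}
\sim\{-R_{i-1},R_i\}\,\res{R_i}{R_{i+1}}.
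\]
We conclude from $\res{R_0}{R_1}=Q(\alpha)$ and $\res{R_\ell}{0}=1$.
\end{proof}

For example, take $P=X^2+X-t$ and $Q=X-t$ with $0\ne t\in M_V$. Then $R_2=-t^2$, the two symbols are $1$ and $-t^2$, and indeed $\alpha-t=-\alpha^2\sim-t^2$.

The remainders may have a quadratic number of coefficients in all, so a fast algorithm has to work with the quotients $S_i$ instead. For $g=\left(\begin{smallmatrix}a&b\\u&w\end{smallmatrix}\right)\in\mathrm{SL}_2(K[X])$ with $u\ne0$, put $s(g)=\res uw$. The following identity is the analogue for our disc of Kubota's formula for power residue symbols \cite{Kub}.

\begin{lemma}\label{lem:kubota}
Let $g$, $g'$ and $g''=gg'$ in $\mathrm{SL}_2(K[X])$ have nonzero lower left entries $u,u',u''$. Then
\[
s(g'')\sim s(g)\,s(g')\,\{u''/u,\;u''/u'\}.
\]
\end{lemma}

\begin{proof}
Put $f=u''/u$ and $h=u''/u'$. Fix $z\in\m$, and let $i,j,k$ be the orders of $u,u',u''$ at $z$. By Lemma~\ref{lem:weil}, it suffices to show that
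\begin{equation}\label{eq:local}
w''(z)^k=w(z)^i\,w'(z)^j\,\partial_z(f,h),
\end{equation}
where $0^0=1$. We have $u''=ua'+wu'$ and $u=u''w'-w''u'$. Upper triangular matrices form a group, so if two of $i,j,k$ are positive, all three are. If none is positive, \eqref{eq:local} is trivial. Four cases remain.
\begin{itemize}
\item Only $i>0$. Then $h(z)=w(z)$, so $\partial_z(f,h)=w(z)^{-i}$.
\item Only $j>0$. Then $f(z)=a'(z)=1/w'(z)$, so $\partial_z(f,h)=w'(z)^{-j}$.
\item Only $k>0$. Then $\partial_z(f,h)=(-u(z)/u'(z))^k=w''(z)^k$.
\item All three are positive. Then $a'(z)w'(z)=1$ and $w''(z)=w(z)w'(z)\ne0$. Put $x=a'/f$, so that $1-x=w/h$. These two functions have orders $i-k$ and $j-k$. The Steinberg relation gives
\[
\partial_z(f,h)=\partial_z\Bigl(\frac{a'}x,\frac w{1-x}\Bigr)
=a'(z)^{j-k}w(z)^{k-i}=w'(z)^{k-j}w(z)^{k-i}.
\]
\end{itemize}
In each case \eqref{eq:local} follows.
\end{proof}

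We use these standard bounds for polynomials of degree at most $d$ over any discrete field, $d\ge2$ (see \cite{CK} and \cite[Chapters 8--11]{GG}). A product or a Euclidean division costs $O(d\log^2d)$. A substitution $X\mapsto a+X$ costs $O(d\log^3d)$. All the quotients of Euclid's algorithm, together with its last nonzero remainder, can be found at cost $O(d\log^3d)$.

\begin{proposition}\label{prop:one}
Let $\alpha$ be the zero of a code $P$ of degree at most $d$, and let $Q\in K[X]$ have degree less than $d$. An immediate description of $Q(\alpha)$ can be computed with $O(d\log^3d)$ operations.
\end{proposition}

\begin{proof}
Reduce $Q$ modulo $P$. If the result is zero we are done. Otherwise compute $S_1,\dots,S_\ell$ and $R_\ell$, which differ from the usual quotients and remainder only by signs. If $n(R_\ell)>0$, the answer is $0$. Assume $n(R_\ell)=0$, and put
\[
E(S)=\begin{pmatrix}S&-1\\1&0\end{pmatrix},\qquad g=E(0)E(S_\ell)\cdots E(S_1).
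\]
Since $(R_i,-R_{i+1})E(S_i)=(R_{i-1},-R_i)$, the bottom row of $g$ is $(P/R_\ell,-Q/R_\ell)$. Therefore
\[
Q(\alpha)=-R_\ell(\alpha)\,s(g)\sim-R_\ell(0)\,s(g).
\]

Each factor of $g$ has bottom row $(1,0)$, so $s=1$ on each factor. All the $S_i$ have positive degree, so right multiplication by $E(S_i)$ preserves the inequality $\deg u>\deg w$ in the bottom row. Thus every product of consecutive factors of $g$ has a nonzero lower left entry.

Multiply the factors along a balanced binary tree. At each node, Lemma~\ref{lem:kubota} gives an immediate description of $s$ from those at the two children. Suppose the degrees of the $S_i$ below a node add up to $e$. The matrix product at that node costs $O(e\log^2d)$. The symbol costs $O(e)$, since it only requires $n$ and $c$ for three polynomials of degree at most $e$. As $\sum\deg S_i\le d$, each of the $O(\log d)$ levels costs $O(d\log^2d)$.
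\end{proof}

We represent elements of the field $K[\alpha]$ as fractions $A(\alpha)/B(\alpha)$, with $\deg A,\deg B<\deg P$ and $B(\alpha)\ne0$. By Proposition~\ref{prop:one},
\begin{equation}\label{eq:step}
\text{one operation in $K[\alpha]$ costs $O(d\log^3d)$ operations in $K$.}
\end{equation}
No factorization of $P$ is needed. If one wants to remove the denominator, one inverts $B$ modulo $P/\gcd(P,B^d)$, which is again a code with zero $\alpha$.

\medskip
Applying \eqref{eq:step} repeatedly loses a logarithmic factor at each step of a tower. To limit this loss we merge steps. A \emph{triangular algebra} is an algebra $\A=K[X_1,\dots,X_r]/(T_1,\dots,T_r)$, where $T_i\in K[X_1,\dots,X_i]$ is monic in $X_i$. If its dimension is $N$, it has $N$ points $z_1,\dots,z_N$ in $(\Kac)^r$, counted with multiplicity. The characteristic polynomial of $h\in\A$ is $\chi_h(Z)=\prod_i(Z-h(z_i))$; see \cite[Section 1.3]{KLP}.

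An \emph{indicator} of a condition on the points is an $e\in\A$ with $e(z)\in1+\m$ where the condition holds and $e(z)\in\m$ where it fails. A formula of $\T(K,V)$ is \emph{bounded} if each of its quantifiers ranges over the zeros of a monic polynomial with coefficients in $K$.

\begin{lemma}\label{lem:ind}
For $h\in\A$, indicators of the conditions $h(z)\in\m$, $h(z)\in\Vac$ and $h(z)=0$ can be computed with $N^{O(1)}$ operations. An indicator can be computed for any condition given by a bounded formula.
\end{lemma}

\begin{proof}
Write $\chi_h=\sum p_iZ^i$. For the three conditions, let $k$ be respectively the least index with $v(p_k)$ minimal, the greatest such index, and the least index with $p_k\ne0$. Put $G=\sum_{i\ge k}(p_i/p_k)Z^{i-k}$. If $a=h(z)$ satisfies the condition, then $G(a)\in1+\m$. If it does not, then $a\ne0$, and $\chi_h(a)=0$ gives
\[
G(a)=-\sum_{i<k}(p_i/p_k)\,a^{i-k}\in\m .
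\]
So $G(h)$ is an indicator.

Negation corresponds to $1-e$ and conjunction to a product. A universal quantifier over the zeros of $f$ corresponds to the norm from $\A[Y]/(f)$ to $\A$, whose value at $z$ is the product of the $e(z,y)$ over these zeros $y$.
\end{proof}

\begin{lemma}\label{lem:param}
Let $e$ be an indicator of a condition satisfied by a single point $z_1$, of multiplicity one, and put $y=1-e$. Then $\chi_y$ is a code of degree $N$, with zero $\gamma=y(z_1)$. For $h\in\A$, one computes with $N^{O(1)}$ operations a polynomial $H\in K[Z]$ such that $h(z_1)=H(\gamma)/\chi_y'(\gamma)$.
\end{lemma}

\begin{proof}
Exactly one of the $y(z_i)$ lies in $\m$, so $\chi_y$ is a code. As in Kronecker's parametrization (see \cite{Rou}), take
\[
H=\sum_ih(z_i)\prod_{j\ne i}(Z-y(z_j)).
\]
This is the coefficient of $\epsilon$ in $-\chi_{y+\epsilon h}$, so it lies in $K[Z]$ and can be computed at polynomial cost. Finally $H(\gamma)=h(z_1)\chi_y'(\gamma)$, and $\chi_y'(\gamma)\neq0$.
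\end{proof}

Classically, every finite subextension of the henselization is generated by one Hensel zero \cite{KN}. We need an effective form of this.

\begin{proposition}\label{prop:merge}
Let $\alpha$ be the zero of a code $P$ of degree at most $d$ over $K$, and $\beta$ the zero of a code $R$ of degree at most $d'$ over $K[\alpha]$. With $(dd')^{O(1)}$ operations one computes a code of degree at most $dd'$ over $K$, whose zero $\gamma$ satisfies $K[\alpha][\beta]=K[\gamma]$, together with expressions of $\alpha$ and $\beta$ in $K[\gamma]$.
\end{proposition}

\begin{proof}
Make $R$ monic, and let $B$ be the product of the denominators of its coefficients. Replace $P$ by $P/\gcd(P,B^d)$, made monic. Inverting $B$ modulo $P$, write $R=T(\alpha,Y)$ with $T\in K[X,Y]$ monic in $Y$. The algebra $K[X,Y]/(P,T)$ has dimension at most $dd'$. Its only point with both coordinates in $\m$ is $(\alpha,\beta)$, and this point has multiplicity one. Apply Lemma~\ref{lem:param} to the product of indicators of $X\in\m$ and $Y\in\m$.
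\end{proof}

Consider now a tower $K[\alpha_1,\dots,\alpha_r]$, where $\alpha_i$ is the Hensel zero of $(P_i,a_i)$ over $K[\alpha_1,\dots,\alpha_{i-1}]$. Let $d_i\geq2$ bound $\deg P_i$, and put $D=d_1\cdots d_r$. A polynomial in the $\alpha_i$ is \emph{reduced} if its degree in each $\alpha_i$ is less than $d_i$. The $a_i$ and the coefficients of the $P_i$ are given as reduced polynomials.

\begin{theorem}\label{th:fast}
Let $(K,V)$ have tests, and let $\xi$ be an element of such a tower, given as a reduced polynomial, with $D\geq4$. A deterministic algorithm decides whether $\xi=0$ and computes an immediate description of $\xi$ with
\[
D\cdot2^{O(\sqrt{\log D\,\log\log D})}
\]
operations in $K$. It also produces a representation of the tower in which every operation obeys this bound. On the other hand, for all $d_1,\dots,d_r$ there is a tower in which every zero test needs at least $D/2$ operations in the worst case.
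\end{theorem}

\begin{proof}
Choose $\lambda=O(\log^3D)$, $\lambda\geq2$, such that in any degree $\Delta\le D$ each of the following costs at most $\lambda\Delta$: Proposition~\ref{prop:one}, an operation as in \eqref{eq:step}, and a substitution $X\mapsto a+X$ followed by a Euclidean division.

Let $\delta\ge2$. Following \cite{HL1}, cut $1,\dots,r$ from left to right into blocks. Each block is either a single index with $d_i>\delta$, or a longest run whose degrees have product at most $\delta$. Let $\Delta_1,\dots,\Delta_k$ be the products of the degrees in the blocks, and put $D_j=\Delta_1\cdots\Delta_j$. Since $\Delta_j\Delta_{j+1}>\delta$, we have
\[
k\le1+2\log D/\log\delta .
\]

Let $L_0=K$, and let $L_j$ be generated by the $\alpha_i$ of the first $j$ blocks. We represent $L_j$ as $L_{j-1}[\gamma_j]$, where $\gamma_j$ is the zero of a code of degree at most $\Delta_j$. By induction, an operation in $L_j$ then costs at most $\lambda^jD_j$ operations in $K$. Two tasks arise at level $j$.
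\begin{enumerate}
\item[(i)] Find the code of $\gamma_j$, given the Hensel codes of block $j$ written as reduced polynomials over $L_{j-1}$.
\item[(ii)] Rewrite a reduced polynomial over $L_{j-1}$ in the $\alpha_i$ of block $j$ as an element of $L_{j-1}[\gamma_j]$.
\end{enumerate}
For a block consisting of one index $i$, take $\gamma_j=\alpha_i-a_i$. Each task is then a substitution, followed if necessary by a division.

For any other block, $\Delta_j\le\delta$, and we adjoin its at most $\log_2\delta$ zeros one at a time. At each step we evaluate the next Hensel code in the current simple extension of $L_{j-1}$, translate it to a code, and apply Proposition~\ref{prop:merge}. We then rewrite the earlier $\alpha_i$ of the block in terms of the new generator. All degrees remain at most $\delta$, so (i) costs $\delta^{O(1)}$ operations in $L_{j-1}$. Task (ii) is an evaluation and has the same bound.

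Hence there is an absolute constant $\kappa$ such that, in all cases, each task costs at most $\delta^\kappa\lambda\Delta_j$ operations in $L_{j-1}$, that is, at most $\delta^\kappa\lambda^jD_j$ operations in $K$.

To convert a reduced polynomial over $K$ in the first $j$ blocks into an element of $L_j$, we perform task (ii) $D_j/D_l$ times at level $l$, for $l=1,\dots,j$. The cost is at most
\[
\delta^\kappa D_j(\lambda+\dots+\lambda^j)\le2\delta^\kappa\lambda^jD_j .
\]
The Hensel codes of block $j+1$ involve at most $4\Delta_{j+1}$ such polynomials, because all $d_i\ge2$. Summing over $j$, we build the representation and convert $\xi$ at cost $O(\delta^\kappa\lambda^kD)$.

Applying Proposition~\ref{prop:one} $k$ times then gives immediate descriptions of $\xi$ in $L_{k-1},\dots,L_0$, within the same bound. The choice $\log\delta=\sqrt{\log D\,\log\log D}$ gives the announced cost.

For the lower bound, let $K=\mathbb Q(t_1,\dots,t_r)$, valued by the order at the origin. Take $P_i=X^{d_i}+X-t_i$ and $a_i=0$. The tower is $\mathbb Q(\alpha_1,\dots,\alpha_r)$ and has degree $D$ over $K$, so $\xi=0$ only if all its $D$ coefficients vanish. On the zero input, a correct algorithm must therefore use every coefficient, and one operation uses at most two of them.
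\end{proof}

The exponent of $D$ is thus optimal. We do not know whether the remaining factor can be replaced by a power of $\log D$, and we make no claim about bit complexity. The last proposition of this section is needed for Theorem~\ref{th:fix}.

\begin{proposition}\label{prop:def}
Let $f\in K[X]$ be monic of degree $N$, and let $\theta(X)$ be a bounded formula. One can decide whether exactly one zero $\tau$ of $f$ satisfies $\theta$, multiplicities being ignored. If so, one computes
\begin{itemize}
\item an integer $q$, equal to $1$ or to a power of a prime that vanishes in $K$,
\item a code of degree at most $N/q$ over $K$, with zero $\gamma$,
\item a polynomial $A\in K[X]$,
\end{itemize}
such that $\tau^q=A(\gamma)$.
\end{proposition}

\begin{proof}
A bounded sentence is decided by Lemma~\ref{lem:ind} with $\A=K$. This proves the first claim.

Write $f$ as a product of polynomials $g(X^q)$ with $g$ monic and separable. This is done by induction on the degree. Indeed, $f$ is separable, or $\gcd(f,f')$ is a proper factor, or $f'=0$, in which case $f=f_1(X^p)$ for a prime $p$ that vanishes in $K$. By the first claim we can find a factor $g(X^q)$ that vanishes at $\tau$.

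The points of $K[Y]/(g)$ have multiplicity one. Exactly one of them satisfies the bounded condition ``$Y=X^q$ for a zero $X$ of $f$ such that $\theta(X)$''. Apply Lemmas~\ref{lem:ind} and~\ref{lem:param} with $h=Y$, and remove the denominator.
\end{proof}

\section{Constructing the henselization without tests}
\label{sec:cons}

Let $(K,V)$ be any valued field. Until the end of the proof of Theorem~\ref{th:cons}, we use neither Theorem~\ref{th:clr} nor Section~\ref{sec:calc}.

As in \cite{KL}, a polynomial $T=X^d-X^{d-1}+t_{d-2}X^{d-2}+\dots+t_0$ with all $t_i\in M_V$ is called \emph{special}, and the Hensel zero of $(T,1)$ is its \emph{special zero}. It suffices to adjoin special zeros (compare \cite[Lemma 2]{ALN}). Indeed, let $(P,a)$ be a Hensel code, write $P(a+X)=\sum_{i\le d}r_iX^i$, and put
\[
T=X^d-X^{d-1}+\sum_{i=2}^d(-1)^ir_i\,r_0^{\,i-1}r_1^{-i}X^{d-i}.
\]
This polynomial is special, and $X^dP\bigl(a-r_0/(r_1X)\bigr)=r_0T(X)$. So if $\beta$ is its special zero, $a-r_0/(r_1\beta)$ is the Hensel zero of $(P,a)$.

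\medskip
Fix a special polynomial $T$ of degree $d$. We start with the ring used in \cite{ALP}. Let $\varepsilon:V[X]/(T)\to V/M_V$ send $X$ to $1$. Let $V'$ be the localization of $V[X]/(T)$ at the elements whose image under $\varepsilon$ is invertible, and let $\beta\in V'$ be the class of $X$.

The map $\varepsilon$ extends to $V'$, and $x\in V'$ is invertible if and only if $\varepsilon(x)$ is. Hence $V'$ is local, and an element of $V$ that is invertible in $V'$ is invertible in $V$. Also $\beta-1\in M_{V'}$, and each unit of $V'$ has the form $x(1+\mu)$ with $x\in V^\times$ and $\mu\in M_{V'}$.

By Lemma~\ref{lem:pivot}, $K$ is the localization of $V$ at $V\cap K^\times$. Let $K'$ be the localization of $V'$ at the same set. Since $V[X]/(T)$ is free over $V$, these elements are regular in $V'$, so $V'\subseteq K'$. Up to a unit of $V'$, each element of $K'$ has the form $Q(\beta)$ with $Q\in K[X]$.

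Let $C$ be the matrix of multiplication by $Q$ on $K[X]/(T)$ in the monomial basis. A \emph{reduction} of $C$ is an equality
\[
C=U\Lambda U',\qquad\Lambda=\mathrm{diag}(c_1,\dots,c_r,C'),
\]
with $U,U'\in\mathrm{GL}_d(V)$, $c_i\in K^\times$, and $C'$ a square matrix of size $d-r$ over $K$. There is a trivial reduction with $r=0$. If $C'$ has an invertible entry, Lemma~\ref{lem:pivot} provides a pivot, and row and column operations over $V$ increase $r$ by one. This can happen at most $d$ times.

\begin{lemma}\label{lem:key}
For any reduction of $C$, the element $\xi=Q(\beta)$ lies in $c_iV'^\times$ for some $i\le r$, or is a $V'$-linear combination of the entries of $C'$.
\end{lemma}

\begin{proof}
Write $T=(X-\beta)T_1$ in $V'[X]$. The element $T_1(\beta)=T'(\beta)$ is a unit. Let $w$ be the column of coefficients of $T_1/T_1(\beta)$, and let $l$ be the row $(1,\beta,\dots,\beta^{d-1})$. Both have entries in $V'$, and
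\[
lw=1,\qquad lC=\xi l,\qquad Cw=\xi w .
\]
Put $x=lU$ and $y=U^{-1}w$. Since $xy=1$ and $V'$ is local, there is an index $i$ for which $x_i$ and $y_i$ are both units. Moreover
\[
\xi y=\Lambda(U'w),\qquad x\Lambda=\xi\,(lU'^{-1}).
\]
Take the $i$-th coordinates. If $i>r$, the first equality expresses $\xi$ as a combination of the entries of $C'$. If $i\le r$, the two equalities give $\xi=c_ia$ and $c_i=\xi b$ with $a,b\in V'$. As $c_i$ is invertible in $K'$, we get $ab=1$.
\end{proof}

\begin{proposition}\label{prop:step}
There is a morphism of valued fields $(K,V)\to(K_1,V_1)$ with the following properties.
\begin{enumerate}
\item $K_1$ contains the special zero of $T$, and each invertible element of $K_1$ has an immediate description in $K$.
\item Any morphism $\iota:(K,V)\to(L,W)$ such that $L$ contains the special zero of $T$ extends uniquely to $(K_1,V_1)$.
\item If $K$ is discrete, so is $K_1$. If membership in $V$ is decidable, so is membership in $V_1$.
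\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pivot}, either all entries of $C'$ lie in $V$ or one of them is invertible. So we can continue a reduction until all entries of $C'$ lie in $V$. Lemma~\ref{lem:key} then shows that
\begin{equation}\label{eq:dich}
\text{each element of $K'$ lies in $V'$ or in the group $K^\times V'^\times$.}
\end{equation}
Since $V'$ is local, it follows that $K'$ is local. Applying \eqref{eq:dich} to an invertible element and to its inverse gives $K'^\times=K^\times V'^\times$. This yields Krull's axiom for $(K',V')$, and an immediate description of each invertible element.

Let $a\in K$ have its image in $V'$. By Lemma~\ref{lem:pivot}, $a\in V$ or $1/a\in V$. In the second case $1/a$ is a unit of $V'$, hence of $V$. So $a\in V$ in both cases. Next let $a\in K$ be invertible in $K'$, say $a=cu$ with $c\in K^\times$ and $u\in V'^\times$. Then $a/c$ lies in $V$ by what we just proved, and it is a unit of $V'$. Hence it is a unit of $V$, and $a\in K^\times$.

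Put $J=M_{K'}$. By \eqref{eq:dich}, $J\subseteq V'$, and so $J\subseteq M_{V'}$. Define $K_1=K'/J$ and $V_1=V'/J$. An element of $K'$ is invertible if and only if its class is, the same holds for $V'$, and $V'$ is the preimage of $V_1$. Thus $K_1$ is a field, $(K_1,V_1)$ is a valued field, the map from $(K,V)$ is a morphism, and item 1 holds.

For item 2, send $X$ to the special zero of $T$ in $L$. This zero is congruent to $1$ modulo $M_W$, so we obtain a homomorphism $\iota':K'\to L$ with $\iota'(V')\subseteq W$. It is the only possible extension.

Suppose that $\iota'(\xi)$ is invertible, where $\xi=Q(\beta)$, and take a reduction of $C$. By Lemma~\ref{lem:key}, $\xi$ is invertible or is a combination of the entries of $C'$. In the second case, since $L$ is local, some entry of $C'$ becomes invertible in $L$. That entry is invertible in $K$, because $\iota$ is a morphism, so the reduction can be continued. After at most $d$ steps we find that $\xi$ is invertible.

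It follows that $\iota'(J)\subseteq M_L=0$, so $\iota'$ factors through $K_1$. If $\xi=cu\in K^\times V'^\times$ and $\iota'(\xi)\in W$, then $\iota(c)\in W$, so $c\in V$ and $\xi\in V'$. Together with \eqref{eq:dich}, this shows that the extension is a morphism.

For item 3, if $K$ is discrete we can reduce until $C'=0$, and then Lemma~\ref{lem:key} shows that $\xi$ is zero or invertible. Finally, $cu\in K^\times V'^\times$ lies in $V'$ if and only if $c\in V$, so \eqref{eq:dich} decides membership in $V_1$ whenever membership in $V$ is decidable.
\end{proof}

Consider all finite towers of extensions of $(K,V)$ given by Proposition~\ref{prop:step}. By item 2, there is at most one morphism over $K$ from one tower to another. Any two towers map to a third: starting from the first, adjoin successively the special zeros of the images of the polynomials that define the second. Let $(\KH,\VH)$ be the limit of this directed system. Its elements are elements of towers, two of them being equal when they have the same image in some tower.

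\begin{theorem}\label{th:cons}
Every valued field $(K,V)$, with or without tests, has a henselian extension $(\KH,\VH)$ to which each morphism from $(K,V)$ into a henselian valued field extends uniquely. Up to a unique isomorphism, it is the only henselian extension generated by successive Hensel zeros. Each invertible element of $\KH$ has an immediate description in $K$. If $K$ is discrete, so is $\KH$. If membership in $V$ is decidable, so is membership in $\VH$.
\end{theorem}

\begin{proof}
The transition maps are morphisms, so they are injective, and they preserve and reflect invertibility and membership in the valuation ring. Hence the limit is a valued field, and each tower maps to it by a morphism. A special polynomial over $\KH$ comes from a tower and acquires its special zero in a longer one. So $\KH$ is henselian.

The universal property, the immediate descriptions and the two decidability statements follow from Proposition~\ref{prop:step} by induction along towers. If $L$ is henselian, the image of $\KH$ in $L$ contains the Hensel zeros of all its codes. So this image is $L$ when $L$ is generated by successive Hensel zeros.
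\end{proof}

When $(K,V)$ has tests, $J=0$ at every step, and $\VH$ is built exactly as the henselization of the local ring $V$ in \cite{ALP}. We thus recover the comparison theorem of \cite{ALN}.

\medskip
We can now justify Section~\ref{sec:calc} constructively, by the method of \cite{KL}. For a given input, each proof in that section involves the zeros of finitely many polynomials, so it is a proof in $\T(K,V)$, and also in $\T(\KH,\VH)$. By Theorem~\ref{th:cons}, $(\KH,\VH)$ has tests, so conclusions such as $Q(\alpha)\sim x$ are decidable in it. If such a conclusion were false, $\T(\KH,\VH)$ would be inconsistent, contrary to Theorem~\ref{th:clr}. Thus Theorem~\ref{th:fast} holds constructively in the field just built.

\medskip
We turn to the description of $\KH$ as a fixed field. Elements of $\KH$ can be named in a dynamical evaluation. To introduce the Hensel zero of $(P,a)$, split $P$ into linear factors and branch according to which zero lies in $a+\m$. The branch where none does collapses.

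\begin{theorem}\label{th:fix}
Let $(K,V)$ be a valued field with tests, of any characteristic. Let $t$ be a term at a node of a dynamical evaluation in $\T(K,V)$. The following are constructively equivalent.
\begin{enumerate}
\item There are $\eta_1,\dots,\eta_k\in\KH$ and an integer $q$, equal to $1$ or to a power of a prime that vanishes in $K$, such that ``$t^q=\eta_1$ or \dots\ or $t^q=\eta_k$'' can be derived at this node.
\item The equality $\varphi(t)=t$ can be derived at this node after adding a symbol $\varphi$, with rules saying that $\varphi$ is an automorphism of valued fields fixing each element of $K$.
\end{enumerate}
If moreover $f(t)=0$ holds at the node, with $f\in K[X]$ monic of degree $N$, then each $\eta_j$ can be taken in $K[\gamma_j]$, where $\gamma_j$ is the zero of a code of degree at most $N$ over $K$.
\end{theorem}

\begin{proof}
Assume 1. If $\varphi$ fixes a Hensel code, it fixes its zero, by uniqueness. By induction along a tower, it fixes each $\eta_j$. So on each branch $(\varphi(t)-t)^q=0$, and $\varphi(t)=t$.

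Assume 2. Consider the finite tree formed by the path leading to our node and by the given derivation. Let $\mathcal U$ consist of $0$, $1$, and all terms and subterms that occur in this tree. We attach a monic polynomial $f_u\in K[X]$ to each $u\in\mathcal U$, by induction.
\begin{itemize}
\item For a constant $a\in K$, take $f_a=X-a$.
\item For $u=u_1*u_2$, where $*$ is a ring operation, take $f_u=\prod(X-a_1*a_2)$, the product being over the zeros $a_i$ of $f_{u_i}$.
\item For the term $\varphi(u)$, and for a variable introduced as a preimage of $u$ under $\varphi$, take $f_u$.
\item For a variable introduced as the inverse of $u$, take the reciprocal polynomial of $f_u$, made monic.
\item For a variable introduced as a zero of $X^m+\sum_{i<m}u_iX^i$, take $\prod\bigl(X^m+\sum_{i<m}a_iX^i\bigr)$, the product being over the zeros $a_i$ of $f_{u_i}$.
\end{itemize}
Zeros are counted with multiplicity, so these products are norms and can be computed in $K[X]$. Put $F=\prod_uf_u$.

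We now reason in $\T(K,V)$, without $\varphi$, assuming the facts at our node. Let $Z$ be the finite set of zeros of $F$. Regard it as a structure for the following finitely many relations: $x+y=z$, $xy=z$, the predicates that occur in facts, and $f_u(x)=0$ for $u\in\mathcal U$. By construction $f_t(t)=0$, so $t\in Z$.

We claim that every automorphism $\sigma$ of this finite structure fixes $t$. Interpret $\varphi$ by $\sigma$, and walk down the derivation. We maintain two conditions: the facts met so far are true, and each $u\in\mathcal U$ whose variables have been assigned has a value that is a zero of $f_u$. The second condition is preserved by the ring operations because of the choice of the $f_u$. It is preserved by $\sigma$ and $\sigma^{-1}$ because they respect the relation $f_u(x)=0$. In particular, $\sigma$ is only ever applied to elements of $Z$.

At a rule of $\T(K,V)$ we follow a true branch, or assign a witness to the new variable $y$. Such a witness is a zero of $f_y$ by construction. A rule for $\varphi$ says that $\varphi$ is onto, fixes a constant, or respects an operation or a predicate on terms of $\mathcal U$. All of these hold for $\sigma$. We therefore reach a leaf at which all facts are true. This leaf is not a collapse, so $\sigma(t)=t$, which proves the claim.

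Enumerate $Z$ without repetition as $z_1=t,z_2,\dots,z_m$. Let $\theta(X)$ be the bounded formula saying that the zeros of $F$ can be enumerated without repetition as $x_1=X,x_2,\dots,x_m$, so that each of our relations holds for the same indices as it does for the $z_i$. For any such enumeration, $z_i\mapsto x_i$ is an automorphism of $Z$. By the claim, $t$ is the only solution of $\theta$.

Since $m\le\deg F$, the formula $\theta$ belongs to an explicit finite list that depends only on the tree. The argument above is a finite case distinction on the relations among the zeros of $F$ and on their permutations. Take $f=f_t$ if no $f$ is prescribed. We have obtained a proof in $\T(K,V)$ that the facts at our node imply
\[
\bigvee_\theta\ \bigl(\text{$t$ is the only zero of $f$ that satisfies $\theta$}\bigr).
\]

By Proposition~\ref{prop:def}, we can discard the formulas that are not satisfied by exactly one zero of $f$. For each remaining formula $\theta_j$, the same proposition gives a proof that its solution satisfies $X^{q_j}=A_j(\gamma_j)$, where $\gamma_j$ is the zero of a code of degree at most $N$. Let $q$ be the largest of the $q_j$, and put $\eta_j=A_j(\gamma_j)^{q/q_j}$. Once the $\gamma_j$ have been introduced, we have a first-order proof of the fact $\prod_j(t^q-\eta_j)=0$. Theorem~\ref{th:clr} turns it into a dynamical derivation, and branching on the factors gives 1.
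\end{proof}

In characteristic zero $q=1$, and we obtain the statement left without a constructive proof in \cite{KL}. The proof uses $K$ only through a number of operations that is bounded in terms of the given tree. So if $(K,V)$ is known only by a presentation, one runs the same procedure and opens a branch at each test.

The form of the conclusion cannot be improved. The disjunction is needed for a variable $t$ with $t^2=1$. The exponent $q$ is needed for a $p$-th root of an element that is not a $p$-th power, in characteristic $p$. The bound $N$ is attained whenever $t\in\KH$ has degree $N$ over $K$.

\tableofcontents
\end{document}
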